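\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\title{The Strength of the Double Kruskal Theorem: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\qed}{\hfill {\bf QED}\par\bigskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\cov}{\preceq^c}
\newcommand{\RCA}{{\bf RCA}_0}
\newcommand{\ACA}{{\bf ACA}_0}
\newcommand{\PCA}{\Pi^1_1\mbox{-}{\bf CA}_0}
\newcommand{\ID}{{\bf ID}}
\newcommand{\DTC}{\mathit{DTC}}
\newcommand{\OT}{\mathit{OT}}
\newcommand{\WQO}{\mathit{WQO}}
\newcommand{\PRWQO}{\mathit{PRWQO}}
\newcommand{\LWQO}{\mathit{LWQO}}
\newcommand{\WO}{\mathit{WO}}
\newcommand{\PRWO}{\mathit{PRWO}}
\newcommand{\LWO}{\mathit{LWO}}

\begin{document}
\maketitle

\noindent
{\small {\bf Abstract.}
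We give a short proof of Carlson's result that the Double Kruskal Theorem is equivalent, over $\ACA$, to uniform $\Pi^1_1$ reflection for $\PCA$, and of the companion result for $\Pi^0_2$ reflection. An ordinal term is made into a double forest by stretching each of its nodes into a chain.}

\bigskip

Carlson proved a Kruskal theorem for pairs of trees on a common set in \cite{ca16} and determined its strength in \cite{ca17}. This paper gives a simpler proof of the main theorem of \cite{ca17}. We begin with his definitions.

A {\bf forest} is a finite partial order in which the elements below any given element form a chain. A {\bf double forest} is a structure $P=(X,\leq_1,\leq_2)$ such that
\begin{itemize}
\item $\leq_1$ and $\leq_2$ are forests on $X$, and $\leq_2$ is contained in $\leq_1$;
\item $p\leq_1 q\leq_1 r$ and $p\leq_2 r$ together imply $p\leq_2 q$.
\end{itemize}
It is a {\bf double tree} if both orders have a least element. Its {\bf size} $\|P\|$ is the number of its points, and its {\bf height} is one less than the largest size of a $\leq_2$-chain. A {\bf covering} of $P$ into $P'$ is an injection $h$ such that $p\leq_i q$ implies $h(p)\leq_i h(q)$ for $i=1,2$. We write $P\cov P'$ if there is one.

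A finite or infinite sequence $(q_i)$ in a quasiorder is {\bf bad} if $q_i\not\leq q_j$ whenever $i<j$. A quasiorder with no infinite bad sequence is a {\bf well quasiorder} (wqo).

\bigskip

\noindent{\bf Double Kruskal Theorem} (Carlson \cite{ca16}). The double trees are wqo under $\cov$.

\bigskip

The main theorem of \cite{ca17}, which is Theorem \ref{tstrength} below, says that over $\ACA$ this statement is equivalent to uniform $\Pi^1_1$ reflection for $\PCA$, and that two arithmetical versions of it are equivalent to uniform $\Pi^0_2$ reflection.

The core of Carlson's proof is an order reflecting map from Buchholz's ordinal terms to double trees. He builds it from collapsing operations on an auxiliary class of tagged double forests and verifies it by a double induction with several cases. Wilken \cite{wi} obtains the analogous lower bound for respecting forests of order 2, which carry an additional linear order, from a detailed analysis of patterns of resemblance.

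Our map needs no recursion. We read a term as a forest with labels at most $n$ and replace each node of label $u$ by a chain with levels $u,u+1,\ldots,n$. Coverings cannot lower levels, so they send tops of chains to tops of chains. They therefore induce maps between the original forests, and these maps satisfy a gap condition. One short induction shows that the gap condition forces the inequality between the terms.

Several ingredients have earlier sources. The gap condition and its use for comparing ordinal terms are due to Friedman (see Simpson \cite{si85}), and K\v{r}\'{\i}\v{z} \cite{kr} treats a version in which labels may increase. Lemma \ref{lgap} adapts Friedman's idea to maps that need not preserve infima. Auxiliary chains and comparisons of size also occur in \cite{ca17}. The rule by which we obtain $\leq_2$ from levels is the ancestor rule for two-row Bashicu matrices (see Hunter \cite{hu}). The step we believe to be new is to extend every chain to the same top level, which lets us recover a gap map from a covering.

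We also prove the upper bound and the slowing down lemma, which \cite{ca17} takes from \cite{ca16} and \cite{si85}. Apart from textbook facts, our only import is the ordinal analysis of $\PCA$ and $\ID_n$. It is stated in Section \ref{sstrength} and is assumed in \cite{ca17} as well. Sections \ref{sterms}--\ref{sreduce} are finite combinatorics and go through in $\RCA$. For the formal systems see \cite{si09}.

\section{Buchholz Terms as Forests}
\label{sterms}

We recall the notation system of Buchholz \cite{bu}. A {\bf term} is a finite sequence $(a_1,\ldots,a_m)$ of principal terms, called its {\bf components}. A {\bf principal term} has the form $D_uc$, where $u\leq\omega$ and $c$ is a term. The empty term is written $0$, and a principal term is identified with the sequence of length one that contains it.

The linear order $\prec$ compares terms lexicographically, a proper initial segment being smaller. For principal terms, $D_uc\prec D_vd$ means that $u<v$, or that $u=v$ and $c\prec d$.

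We view a term as a labelled forest whose trees are its components. The tree $D_uc$ has a root with label $u$, and the forest $c$ lies above that root. We write $\leq$ for the forest order and $\ell(x)$ for the label of a node $x$. If $x$ is a node of $a$, then $a[x]$ is the term formed by the nodes strictly above $x$.

\begin{dfn}
The set $\OT$ of {\bf ordinal terms} consists of the terms $a$ with the following properties.
\begin{itemize}
\item[{\rm (N1)}] The components of $a$, and those of each $a[x]$, are weakly decreasing.
\item[{\rm (N2)}] If $x<y$ and $\ell(z)\geq\ell(x)$ for all $z$ with $x<z\leq y$, then $a[y]\prec a[x]$.
\end{itemize}
\end{dfn}

This is Buchholz's definition with the recursion unwound. For $u=\ell(x)$, the terms $a[y]$ in (N2) are exactly the members of his set $G_ua[x]$. Clearly $a\in\OT$ implies $a[x]\in\OT$.

For $n<\omega$ put
$$O_n=\{a\in\OT : a\prec D_0D_{n+1}0\},\qquad O=\{a\in\OT : a\prec D_0D_\omega0\}.$$
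These are the standard notation systems for $\varepsilon_0$ (when $n=0$), for $\psi_0\varepsilon_{\Omega_n+1}$ (when $n\geq1$), and for $\psi_0\Omega_\omega$.

\begin{lem}
\label{llabels}
An ordinal term lies in $O_n$ iff its roots have label $0$ and all its labels are at most $n$. Moreover, $O=\bigcup_nO_n$.
\end{lem}

\pf
Let $1\leq v\leq\omega$. By (N1), an ordinal term is below a principal term iff all its components are. In particular, it is below $D_v0$ iff its roots have labels less than $v$. Likewise, $a\prec D_0D_v0$ iff every root $r$ of $a$ has label $0$ and satisfies $a[r]\prec D_v0$.

If $\ell(r)=0$, then (N2) gives $a[y]\preceq a[r]$ for all $y\geq r$. So $a\prec D_0D_v0$ iff the roots have label $0$ and $a[y]\prec D_v0$ for every node $y$. The last condition says that all other nodes have labels less than $v$. Now take $v=n+1$ and $v=\omega$.
\qed

\section{Gap Maps}
\label{sgap}

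\begin{dfn}
Let $a$ and $b$ be terms, and let $g$ be an injection from the nodes of $a$ to the nodes of $b$ such that $x<y$ implies $g(x)<g(y)$. The {\bf gap} of a node $y$ of $a$ is
$$\{z : z\leq g(y),\ \mbox{and}\ z\not\leq g(x)\ \mbox{for all}\ x<y\}.$$
We call $g$ a {\bf gap map} if $\ell(z)\geq\ell(y)$ whenever $z$ is in the gap of $y$.
\end{dfn}

If $y$ is a root, its gap is the whole path from a root of $b$ to $g(y)$. A gap map may send incomparable nodes to comparable ones.

\begin{lem}
\label{lgap}
If $a,b\in\OT$ and there is a gap map from $a$ to $b$, then $a\preceq b$.
\end{lem}

\pf
We use induction on the number of nodes of $a$. Let $g$ be a gap map from $a=(a_1,\ldots,a_m)$ to $b=(b_1,\ldots,b_l)$. Each component of $a$ is mapped into a single component of $b$.

\medskip

{\bf Claim.} If $g$ maps $a_i$ into $b_j$, then $a_i\preceq b_j$.

\medskip

Let $r$ and $s$ be the roots of $a_i$ and $b_j$. Every node on the path from $s$ to $g(r)$ has label at least $\ell(r)$. If $\ell(s)>\ell(r)$, we are done. Otherwise $\ell(s)=\ell(r)$, and $g$ restricts to a gap map from $a[r]$ to $b[g(r)]$. The induction hypothesis and (N2) give
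$$a[r]\preceq b[g(r)]\preceq b[s],$$
which proves the claim.

\medskip

Suppose that $b\prec a$. By (N1) there is $k\leq m$ such that $b_i=a_i$ for all $i<k$ and $b_j\prec a_k$ for all $j$ with $k\leq j\leq l$. Since $a_1\succeq\cdots\succeq a_k$, the claim shows that $g$ maps $(a_1,\ldots,a_k)$ into $(b_1,\ldots,b_{k-1})$. The latter term is $(a_1,\ldots,a_{k-1})$ and has fewer nodes. This contradicts the injectivity of $g$.
\qed

\section{Reducing Ordinal Terms to Double Forests}
\label{sreduce}

\begin{lem}
\label{llevels}
Let $(X,\leq_1)$ be a forest, and assign to each point $p$ a {\bf level} $d(p)\in\omega$. Assume that the roots have level $0$ and that the level rises by at most $1$ from a point to an immediate successor. Define
$$p\leq_2q\quad\Longleftrightarrow\quad p\leq_1q\ \mbox{and}\ d(r)>d(p)\ \mbox{whenever}\ p<_1r\leq_1q.$$
Then $(X,\leq_1,\leq_2)$ is a double forest. The strict $\leq_2$-predecessors of a point $q$ consist of exactly one point of each level less than $d(q)$.
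\end{lem}

\pf
It is immediate that $\leq_2$ is a partial order contained in $\leq_1$, and that $p\leq_1q\leq_1r$ and $p\leq_2r$ imply $p\leq_2q$. Two $\leq_2$-predecessors of a point are $\leq_1$-comparable, so by this implication they are $\leq_2$-comparable. Hence we have a double forest.

Levels increase strictly along $\leq_2$-chains. Given $i<d(q)$, let $p$ be the last point of level at most $i$ on the $\leq_1$-path from a root to $q$. Then $p<_2q$. The next point on the path has level greater than $i$, so $d(p)=i$.
\qed

\begin{dfn}
For $a\in O_n$, let $P_n(a)$ consist of the pairs $(x,i)$ where $x$ is a node of $a$ and $\ell(x)\leq i\leq n$. Put
$$(x,i)\leq_1(y,j)\quad\Longleftrightarrow\quad x<y,\ \mbox{or}\ x=y\ \mbox{and}\ i\leq j.$$
Give $(x,i)$ the level $i$, and define $\leq_2$ as in Lemma \ref{llevels}.
\end{dfn}

For example, $D_0D_2D_10$ is a path with labels $0,2,1$. For $n=2$ it becomes a $\leq_1$-chain with levels $0,1,2;\ 2;\ 1,2$.

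The hypotheses of Lemma \ref{llevels} hold. The roots have level $0$ by Lemma \ref{llabels}, the level rises by $1$ within the chain that replaces a node, and it cannot rise on leaving that chain at level $n$.

\begin{thm}
\label{tmain}
If $a,b\in O_n$ and $P_n(a)\cov P_n(b)$, then $a\preceq b$.
\end{thm}

\pf
Let $h$ be a covering. The level of a point is the number of its strict $\leq_2$-predecessors, so $h$ does not lower levels. Since $n$ is the highest level, we can define $g$ by
$$h(x,n)=(g(x),n).$$
Then $g$ is an injection from $a$ to $b$ that preserves $<$. By Lemma \ref{lgap} it suffices to show that $g$ is a gap map.

Let $z$ be in the gap of $y$, and let $u=\ell(y)$. We must show $\ell(z)\geq u$, so we may assume $u>0$. By Lemma \ref{llevels} there is a point $(x,u-1)<_2(y,n)$. Here $x<y$, because the chain that replaces $y$ starts at level $u$. Both $g(x)$ and $z$ are $\leq g(y)$, and $z\not\leq g(x)$, so $g(x)<z$. Therefore
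$$h(x,u-1)\ \leq_1\ (g(x),n)\ <_1\ (z,\ell(z))\ \leq_1\ (g(y),n)\ =\ h(y,n).$$
The two ends of this display are related by $\leq_2$, since $h$ is a covering. By the definition of $\leq_2$, the level $\ell(z)$ exceeds the level of $h(x,u-1)$, which is at least $u-1$.
\qed

The maps $P_n$ combine into one primitive recursive map. For $a\in O$, let $m(a)$ be the largest label in $a$, with $m(0)=0$, and put $F(a)=P_{m(a)}(a)$.

\begin{cor}
\label{cmain}
If $a,b\in O$ and $F(a)\cov F(b)$, then $a\preceq b$.
\end{cor}

\pf
We may assume $a\neq0$. Then $F(a)$ has a point of level $m(a)$, so $m(a)\leq m(b)$. If equality holds, apply Theorem \ref{tmain}. Otherwise $a$ lies in the initial segment $O_{m(a)}$ and $b$ does not.
\qed

\section{From Descending Sequences to Bad Sequences}
\label{sbad}

Deleting the root is a bijection, up to isomorphism, from double trees to possibly empty double forests. It preserves $\cov$ in both directions, since a covering of double trees sends non-roots to non-roots and a covering of double forests extends by sending root to root. We may therefore let $\DTC$ denote the double forests under $\cov$. The double trees of height at most $n$ then correspond to the class $\DTC(n)$ of double forests whose $\leq_2$-chains have at most $n$ points.

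We use the abbreviations of \cite{ca17}. For a quasiorder $Q$ whose elements have sizes,
\begin{itemize}
\item $\WQO(Q)$ says that $Q$ is wqo;
\item $\PRWQO(Q)$ says that no infinite primitive recursive sequence in $Q$ is bad;
\item $\LWQO(Q)$ says that for every $c$ there is $k$ such that no sequence $q_0,\ldots,q_k$ with $\|q_i\|\leq c(i+1)$ for all $i\leq k$ is bad.
\end{itemize}
Deleting roots changes sizes by $1$, which does not affect $\LWQO$. For linear orders we write $\WO$, $\PRWO$ and $\LWO$. The size $\|a\|$ of a term is the number of its nodes.

\begin{thm}[$\RCA$]
\label{treduction}
\
\begin{enumerate}
\item $\WQO(\DTC)$ implies $\WO(O)$, and $\PRWQO(\DTC)$ implies $\PRWO(O)$.
\item For each $n$, the statements $\WQO$, $\PRWQO$ and $\LWQO$ for $\DTC(n+1)$ imply $\WO(O_n)$, $\PRWO(O_n)$ and $\LWO(O_n)$, respectively.
\end{enumerate}
\end{thm}

\pf
By Corollary \ref{cmain}, the primitive recursive map $F$ turns descending sequences into bad ones. If $a\in O_n$, then $F(a)\in\DTC(n+1)$ and $\|F(a)\|\leq(n+1)\|a\|$.
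\qed

To treat $\LWQO(\DTC)$ we slow down bad sequences. The method is Friedman's (see \cite{si85}), applied here directly to double forests.

\begin{lem}[$\ACA$]
\label{lslow}
For $n\geq1$, $\LWQO(\DTC(n))$ implies $\PRWQO(\DTC(n))$.
\end{lem}

\pf
Let $A_0(t)=t+1$ and $A_{k+1}(t)=A_k^t(t)$, where the exponent denotes iteration. We use the standard facts that $A_k$ is increasing, that $A_k(t)>t$ for $t\geq1$, and that every primitive recursive function is bounded by $i\mapsto A_k(i+2)$ for some $k$.

\medskip

{\bf Claim.} For all $k$ and all $t\geq1$ there are vectors $v_s\in\omega^k$, for $t\leq s<A_k(t)$, which strictly decrease lexicographically and are such that the entries of $v_s$ are at most $s$.

\medskip

For $k=0$ take the empty vector. For $k+1$, split the range of $s$ into the intervals $[A_k^j(t),A_k^{j+1}(t))$ with $j<t$. On the $j$-th interval, use the vectors given by the induction hypothesis, with $t-j$ prefixed. This proves the claim.

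\medskip

Let $P_0,P_1,\ldots$ be a primitive recursive bad sequence in $\DTC(n)$. Choose $k$ with $\|P_i\|\leq A_k(i+2)$ for all $i$. Put $t_0=A_k(2)$ and $t_{i+1}=A_k(t_i)$, so that $t_i\geq A_k(i+2)\geq\|P_i\|$. For $t_i\leq s<t_{i+1}$, let $v_s=(m_k,\ldots,m_1)$ be given by the claim with $t=t_i$.

Form $R_s$ by placing a $\leq_1$-chain of $k+1$ new points below $P_i$ and adding $m_j$ separate $\leq_1$-chains of $j$ points for each $j=1,\ldots,k$. Each new point is $\leq_2$-related only to itself. Then $R_s\in\DTC(n)$ and $\|R_s\|\leq(k^2+k+2)s$. So $\LWQO(\DTC(n))$ fails if $R_{t_0},R_{t_0+1},\ldots$ is bad.

Suppose that $s<s'$ and $h$ is a covering of $R_s$ into $R_{s'}$, where these are built from $P_i$ and $P_{i'}$ with $i\leq i'$. In both structures, the old points are exactly those with more than $k$ strict $\leq_1$-predecessors. So $h$ maps $P_i$ into $P_{i'}$, and hence $i=i'$.

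Write $v_{s'}=(m'_k,\ldots,m'_1)$, and take the largest $j$ with $m_j\neq m'_j$. Then $m_j>m'_j$. Consider the $\leq_1$-components that contain a $\leq_1$-chain of $j$ points. Those of $R_s$ are mapped by $h$ into those of $R_{s'}$, but they have $j(m_j-m'_j)$ more points in total. This is a contradiction.
\qed

\section{Strength and Independence}
\label{sstrength}

{\bf Uniform $\Phi$ reflection} for a theory $\bf T$ is the scheme which states, for each formula $\varphi(x)$ in $\Phi$, that $\varphi(n)$ holds for every number $n$ such that $\bf T$ proves $\varphi(\bar n)$.

We take the following standard consequences of ordinal analysis from the literature. See \cite{bfps,bu} for the analysis, \cite{frs,si85} for its use with well quasiorders, and \cite[Section 5]{ca17} for this formulation. Provably in $\ACA$:
\begin{itemize}
\item[(A)] $\WO(O)$ implies uniform $\Pi^1_1$ reflection for $\PCA$.
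\item[(B)] $\PRWO(O)$ implies uniform $\Pi^0_2$ reflection for $\PCA$.
\item[(C)] For $n\geq1$, $\PRWO(O_n)$ implies uniform $\Pi^0_2$ reflection for $\ID_n$.
\end{itemize}

\begin{thm}[Carlson \cite{ca17}]
\label{tstrength}
The following hold in $\ACA$.
\begin{enumerate}
\item $\WQO(\DTC)$ is equivalent to uniform $\Pi^1_1$ reflection for $\PCA$.
\item Each of $\PRWQO(\DTC)$ and $\LWQO(\DTC)$ is equivalent to uniform $\Pi^0_2$ reflection for $\PCA$.
\end{enumerate}
\end{thm}

Two more lemmas are needed. The first is an observation from \cite{ca17}.

\begin{lem}
\label{lheight}
A finite or infinite bad sequence in $\DTC$ with first term $P$ lies in $\DTC(\|P\|)$.
\end{lem}

\pf
Suppose $P'$ has a $\leq_2$-chain of $\|P\|$ points. List $P$ in an order extending $\leq_1$, and map the list increasingly onto that chain. This is a covering, so $P'$ cannot be a later term of the sequence.
\qed

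The second lemma is Carlson's upper bound \cite{ca16,ca17}. We prove it by a minimal bad sequence argument \cite{nw}, iterated as in Friedman's proof of his gap theorem (see \cite{si85} or \cite[Section 2]{fr}).

\begin{lem}[$\RCA$]
\label{lupper}
For every $n$, $\PCA$ proves $\WQO(\DTC(n))$.
\end{lem}

\pf
For a countable quasiorder $Q$, let $\DTC(n,Q)$ consist of the members of $\DTC(n)$ with points labelled by elements of $Q$. Coverings are now required to send each point to one with a greater or equal label. Let $W(n)$ say that $\DTC(n,Q)$ is wqo for every wqo $Q$. The statement $W(0)$ is trivial. We prove $\forall n\,(W(n)\rightarrow W(n+1))$ in $\PCA$. Applying this $n$ times and taking $Q$ to be a point gives a proof of $\WQO(\DTC(n))$ that depends primitive recursively on $n$.

Assume that $W(n)$ holds, that $Q$ is wqo, and that $\DTC(n+1,Q)$ is not. By $\Pi^1_1$ comprehension, form the set of finite sequences that extend to infinite bad sequences. Use it to choose a bad sequence $P_0,P_1,\ldots$ in which each $P_i$ has the least possible size, given the earlier terms. No $P_i$ is empty.

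Let $S$ be the set of all proper substructures of the $P_i$. Then $S$ is wqo. Indeed, suppose that $R_0,R_1,\ldots$ is bad, where $R_j$ is a proper substructure of $P_{f(j)}$. Dropping finitely many terms, we may assume that $f(0)$ is the least value of $f$. Then $P_0,\ldots,P_{f(0)-1},R_0,R_1,\ldots$ is bad, contrary to the choice of $P_{f(0)}$.

We now decompose each $P=P_i$. Fix a $\leq_1$-minimal point $r$, and let $C=\{p:r\leq_2p\}$. By the axioms for double forests, $C$ is closed downward under $\leq_1$ and upward under $\leq_2$. For $p\in C$, let $P^p$ consist of the points outside $C$ whose greatest $\leq_1$-predecessor in $C$ is $p$. Let $P^*$ consist of the points with no $\leq_1$-predecessor in $C$. These pieces belong to $S$ and partition $P\setminus C$. Comparable points outside $C$ have the same predecessors in $C$, so they lie in the same piece. Thus the only relations in $P$ are those within $C$, those within a piece, and
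\begin{equation}
\label{ecross}
p'<_1q\qquad\mbox{for } p',p\in C \mbox{ with } p'\leq_1p \mbox{ and } q\in P^p.
\end{equation}

Give each $p\in C$ a new label in $Q\times S$, consisting of its old label and $P^p$. Associate with $P$ the triple
$$\bigl(P^*,\ \mbox{the new label of } r,\ C\setminus\{r\}\bigr)\ \in\ S\times(Q\times S)\times\DTC(n,Q\times S).$$
Finite products of wqos are wqo, by Ramsey's theorem for pairs. So $W(n)$ yields $i<j$ such that the triple of $P_i$ is below that of $P_j$.

Sending $r_i$ to $r_j$, we obtain a covering $h$ of $C_i$ into $C_j$. We also obtain coverings of $P_i^*$ into $P_j^*$ and of each $P_i^p$ into $P_j^{h(p)}$. The union of all these maps is injective, respects the old labels, and preserves the relations (\ref{ecross}). It is therefore a covering of $P_i$ into $P_j$, which is a contradiction.
\qed

\noindent{\bf Proof of Theorem \ref{tstrength}.}
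For part 1, $\WQO(\DTC)$ implies $\Pi^1_1$ reflection by Theorem \ref{treduction} and (A). Conversely, $\WQO(\DTC(n))$ is a $\Pi^1_1$ formula, so reflection and Lemma \ref{lupper} show that it holds for all $n$. Lemma \ref{lheight} then gives $\WQO(\DTC)$.

For part 2 we prove a cycle of implications. Assume $\Pi^0_2$ reflection. Up to isomorphism there are finitely many double forests of each size. Hence $\LWQO(\DTC(n))$ is a $\Pi^0_2$ formula, and it follows from $\WQO(\DTC(n))$ by K\"onig's lemma, which is available in $\PCA$. By Lemma \ref{lupper} and reflection, it holds for all $n$. A bad sequence with $\|P_i\|\leq c(i+1)$ lies in $\DTC(c)$ by Lemma \ref{lheight}, so $\LWQO(\DTC)$ holds.

Next, $\LWQO(\DTC)$ implies $\PRWQO(\DTC)$ by Lemmas \ref{lslow} and \ref{lheight}. Finally, $\PRWQO(\DTC)$ implies $\Pi^0_2$ reflection by Theorem \ref{treduction} and (B).
\qed

\begin{cor}
If $\PCA$ is consistent, then it proves none of $\WQO(\DTC)$, $\PRWQO(\DTC)$ and $\LWQO(\DTC)$.
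\end{cor}

\pf
Over $\ACA$, each of them implies the consistency of $\PCA$. Apply G\"odel's second incompleteness theorem.
\qed

All three statements are true, by Lemmas \ref{lheight} and \ref{lupper} and K\"onig's lemma. So they are independent of $\PCA$ and of its conservative extension ${\bf KP}\ell_0$. We also recover the bounds of \cite{ca17} for fixed height.

\begin{cor}
Let $n\geq1$. Over $\ACA$, each of $\PRWQO(\DTC(n+1))$ and $\LWQO(\DTC(n+1))$ implies uniform $\Pi^0_2$ reflection for $\ID_n$. If $\ID_n$ is consistent, it proves neither statement.
\end{cor}

\pf
Combine Lemma \ref{lslow}, part 2 of Theorem \ref{treduction}, and (C). The last assertion follows from G\"odel's theorem, since $\ID_n$ proves all arithmetical consequences of $\ACA$.
\qed

\end{document}
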